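\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Dd{\mathcal{D}}
\def\Rr{\mathcal{R}}
\def\Ll{\mathcal{L}}
\def\Vv{\mathcal{V}}
\def\Ww{\mathcal{W}}
\def\Xx{\mathfrak{X}}
\def\CC{\mathbf{C}}
\def\op{\mathrm{op}}
\def\cm{\curlywedge}
\def\cj{\curlyvee}
\def\cel{\sqsubseteq}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title[Free skew lattices and the word problem]{Free skew lattices\\ and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the word problem for free skew lattices. The free left-handed skew lattice on a finite set, with bounds adjoined, is the union of a computable chain of finite bands whose natural orders are dismantlable lattices. We also solve the word problem for free distributive skew lattices, assuming neither normality nor symmetry, by means of presheaves on the locally closed subsets of a finite spectral space.

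In contrast to both lattices and bands, a finitely presented skew lattice can have an unsolvable word problem. This happens as well in the varieties of distributive, of symmetric and of cancellative skew lattices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%
Whitman's solution \cite{Wh} of the word problem for free lattices underlies much of what is known about lattice identities. Non-commutative lattices have been studied since Jordan \cite{Jo}. The notion in use today is Leech's \emph{skew lattice} \cite{Le1,LeBook}, a set with two band operations linked by four absorption laws. The aim of this article is to decide which identities follow from these laws. Each operation taken alone is easy to handle, since finitely generated bands are finite \cite{GR}. The difficulty lies in their interaction: the free lattice on two generators has four elements, while the free skew lattice on two generators is infinite, cf. Leech \cite{Le3}.

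Skew lattices are well understood when they are normal, symmetric and distributive. Bauer et al. \cite{BCGGK} represent these by sheaves on Priestley spaces, and Berger-Gehrke \cite{BG} by algebras over the patch monad of a spectral space. They embed into algebras of partial functions and form a locally finite variety, cf. \cite{Le2}. In the Boolean case the free algebras have been determined by Kudryavtseva-Leech \cite{KuL}. For general skew lattices there is a detailed local theory in terms of cosets, cf. \cite{Le3,KiL,KLP}, but to our knowledge no description of the free algebras and no decision procedure were available. We prove the following three results.
\begin{enumerate}
\item \emph{The equational theory of skew lattices is decidable.} More generally, if a variety of lattices has a decidable equational theory, then so has the class of skew lattices whose lattice reflection lies in this variety, cf. Theorem~\ref{thm:main1}.
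\item \emph{The equational theory of distributive skew lattices is decidable,} cf. Theorem~\ref{thm:main2}. Distributivity is meant in Leech's original sense, which is much weaker than the one of \cite{BG}.
\item \emph{There is a finitely presented skew lattice with unsolvable word problem.} Its lattice reflection has sixteen elements. Such an algebra exists in each variety containing the distributive skew chains, cf. Theorem~\ref{thm:main3}.
\end{enumerate}
The third result has no counterpart for finitely presented lattices, whose word problem is solvable, cf. McKinsey \cite{McK}. It shows that (1) cannot follow from a general embedding theorem for finite partial skew lattices, and that some special feature of the free algebras is needed.

This feature is the shape of the natural partial order. We build the free algebra by completing a finite poset alternately under one operation and under the other, and we have to show that no completion identifies elements of the previous stage. It turns out that, as far as the order is concerned, each completion merely inserts new elements one at a time between two comparable old ones. In particular all stages are \emph{dismantlable lattices}, although their meets and joins are not the skew lattice operations. Dismantlability is in turn what makes the next completion behave in the same way, cf. Theorems~\ref{thm:cellular} and~\ref{thm:free}.

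Step-by-step constructions of free algebras are a familiar tool, see for instance Bezhanishvili-Gehrke \cite{BeG} and Coumans-van Gool \cite{CvG}. Dismantlable lattices are treated by Kelly-Rival \cite{KR}, and insertions of a similar kind are used to build the free pseudospaces of model theory \cite{BMZ,Tent}. The proof of (3) rests on Mihailova's theorem \cite{Mih}, which Dolinka-Gray-Ru\v{s}kuc \cite{DGR} have put to a comparable use for free idempotent generated semigroups.

There are four sections.

Section \ref{sct:bands} studies left regular bands labelled by a lattice. We find a normal form for the band obtained by freely adjoining an element to an interval, and read off the effect on the natural order.

Section \ref{sct:free} constructs free skew lattices and proves (1). As a by-product we determine the finite lattices over which every skew lattice has a lattice section.

Section \ref{sct:dist} describes distributive skew lattices by presheaves on locally closed subsets and proves (2).

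Section \ref{sct:fp} proves (3). It uses only the conventions of Section \ref{subsct:prelim}.

We write $\wedge,\vee$ for lattice operations and $[c,a]$ for intervals. Skew lattice operations are denoted by $\cm,\cj$ as in \cite{BG}, and by product and sum in the left-handed case.

%%%%%%%%%%%%%%%%%%%%
\section{Labelled bands and cellular extensions}\label{sct:bands}
%%%%%%%%%%%%%%%%%%%%

The absorption laws say that the two bands of a skew lattice share a partial order and a lattice reflection. We therefore treat one band at a time, and keep track of these two shared structures. The outcome is Corollary~\ref{cor:step}, which is the inductive step in the construction of free skew lattices.

\subsection{Preliminaries on skew lattices}\label{subsct:prelim}

A \emph{band} is an idempotent semigroup. A \emph{skew lattice} is a set $S$ with two band operations $\cm,\cj$ satisfying
\[
x\cm(x\cj y)=x=(y\cj x)\cm x,\qquad x\cj(x\cm y)=x=(y\cm x)\cj x.
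\]
It is \emph{left-handed} if $x\cm y\cm x=x\cm y$, or equivalently $x\cj y\cj x=y\cj x$. Reversing both operations turns left-handed skew lattices into \emph{right-handed} ones.

We use Leech's decomposition theorems \cite[Theorems 1.7 and 1.15]{Le1}. Green's relations $\Dd,\Rr,\Ll$ of $(S,\cm)$ are congruences of $S$. The quotients $S/\Dd$, $S/\Rr$, $S/\Ll$ are the reflections of $S$ into lattices, left-handed and right-handed skew lattices respectively, and $S\cong S/\Rr\times_{S/\Dd}S/\Ll$. Hence, if a class of skew lattices is closed under quotients and reversal, an identity holds in the class if and only if the identity and its mirror image hold in the left-handed members.

In a left-handed skew lattice we put $xy=x\cm y$ and $x+y=y\cj x$. Both operations are then \emph{left regular}, i.e. $xyx=xy$ and $x+y+x=x+y$, and absorption reads
\begin{equation}\label{eq:abs}
x(y+x)=x=x+yx,\qquad (x+y)x=x=xy+x.
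\end{equation}
By \emph{duality} we mean the exchange of product and sum. A skew lattice is \emph{distributive} if it satisfies $x\cm(y\cj z)\cm x=(x\cm y\cm x)\cj(x\cm z\cm x)$ and the same identity with $\cm,\cj$ exchanged. In the left-handed case this means
\[
x(y+z)=xy+xz,\qquad x+yz=(x+y)(x+z).
\]

The \emph{natural order} of a left regular band is given by $x\leq y$ if and only if $yx=x$. Left multiplication by an element $a$ is a semigroup endomorphism. It is therefore order preserving, and its image is the set of elements below $a$. In a left-handed skew lattice $x\leq y$ is also equivalent to $x+y=y$.

\begin{dfn}\label{dfn:labelled}Let $L$ be a bounded lattice.
\begin{itemize}
\item[(i)]An \emph{$L$-poset} is a bounded poset $P$ with a bound preserving \emph{labelling} $\sigma:P\to L$ such that $x<y$ implies $\sigma x<\sigma y$.
\item[(ii)]An \emph{$L$-band} is a monoid with zero $B$ together with a homomorphism of monoids with zero $\sigma:B\to(L,\wedge)$ such that $\sigma x\leq\sigma y$ implies $xy=x$.
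\item[(iii)]A \emph{skew lattice over $L$} is an $L$-poset with a product making it an $L$-band with natural order $\leq$, and a sum making it an $L^\op$-band with natural order $\geq$.
\end{itemize}
Maps preserve labels, as well as the order, resp. the operations.
\end{dfn}

An $L$-band is a left regular band, and is an $L$-poset for its natural order. We shall often use that \emph{comparable elements with the same label are equal}.

\begin{rmk}\label{rmk:over}A skew lattice over $L$ is a left-handed skew lattice: the first two laws in \eqref{eq:abs} follow by comparing labels, and the last two express $x\leq x+y$ and $xy\leq x$. Its $\Dd$-classes are the non-empty fibres of $\sigma$.

Conversely, let $S$ be a left-handed skew lattice. Adjoining a new bottom and a new top gives a left-handed skew lattice $\hat S$, which is distributive if $S$ is. For any map of bounded lattices $L\to\hat S/\Dd$, the fibre product $L\times_{\hat S/\Dd}\hat S$ is a skew lattice over $L$ with surjective labelling.\end{rmk}

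\subsection{Cellular extensions}

Let $c<a$ in a finite poset $P$. To \emph{insert} a new element $x$ \emph{between $c$ and $a$} means to order $P\cup\{x\}$ so that, for $y\in P$,
\[
y<x\iff y\leq c,\qquad x<y\iff a\leq y.
\]
We write $P\cel Q$, and call $Q$ a \emph{cellular extension} of $P$, if $Q$ is obtained from $P$ by finitely many insertions. In this situation $P$ is a lattice if and only if $Q$ is, and then $P$ is a sublattice of $Q$ with the same bounds. Conversely, if a sublattice of a finite lattice contains the bounds and omits a single element $x$, then $x$ is inserted between the join of the elements strictly below it and the meet of those strictly above it.

A finite lattice $D$ is \emph{dismantlable} if $\{0,1\}\cel D$. These notions are invariant under order reversal. Parts (ii) and (iv) of the next lemma are variants of known facts, cf. \cite{KR}.

\begin{lma}\label{lma:cell}Let $P\cel D$ be finite lattices.
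\begin{itemize}
\item[(i)]If $x$ is inserted into $D$ between two elements of $P$, then $P\cup\{x\}\cel D\cup\{x\}$.
\item[(ii)]If $D'$ is a sublattice of $D$ whose least and greatest elements lie in $P$, then $P\cap D'\cel D'$.
\item[(iii)]Let $I=[c,a]$ be an interval of $D$ with $c,a\in P$. If $P\cap I\subseteq P'\cel I$, then $P\cup P'\cel D$.
\item[(iv)]If $D$ is dismantlable, then $K\cel D$ for every chain $K\subseteq D$ containing $0$ and $1$. Moreover, $P'\cel[0,c]$ implies $P'\cup\{1\}\cel D$ for any $c\in D$.
\end{itemize}\end{lma}

\begin{proof}Let $P=D_0\subset\cdots\subset D_n=D$, where $D_i$ arises from $D_{i-1}$ by inserting $x_i$ between $c_i$ and $a_i$.

(i) Let $x$ be inserted between $c,a\in P$. If $x<x_i$ then $a\leq x_i$, so that $a\leq c_i$ and $x<c_i$. Dually, $x_i<x$ implies $a_i<x$. Thus $x_i$ is inserted into $D_{i-1}\cup\{x\}$ between $c_i$ and $a_i$.

(ii) The sublattices $D_i\cap D'$ have the same bounds and grow by at most one element at a time.

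(iii) Let $x_i\notin I$ and let $y\in I$ be below $x_i$. Then $y\leq x_i\wedge a$. The element $x_i\wedge a$ lies in $D_i$ and differs from $x_i$, since otherwise $c\leq y\leq x_i\leq a$. Hence $y\leq c_i$. Together with the dual argument, this shows that $x_i$ is inserted into $D_{i-1}\cup I$ between $c_i$ and $a_i$. Therefore $P\cup I\cel D$.

Next, build $I$ from $P'$ by insertions, and let $y$ be inserted between $y^-$ and $y^+$. If $z\in P$ is below $y$, then so is $z\vee c$, which lies in $P\cap I\subseteq P'$. Hence $z\leq y^-$. Together with the dual argument, this shows that the same insertions build $P\cup I$ from $P\cup P'$.

(iv) Take $P=\{0,1\}$ and use induction on $n$. If $x_n\notin K$ then $K\cel D_{n-1}\cel D$. Otherwise $K'=(K\setminus\{x_n\})\cup\{c_n,a_n\}$ is a chain, so $K'\cel D_{n-1}$, and (i) gives $K'\cup\{x_n\}\cel D$. The chain $K'\cup\{x_n\}$ is a cellular extension of its subchain $K$. The last assertion follows from (iii) applied to $\{0,c,1\}\cel D$.\end{proof}

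\subsection{Presentations and localisations}\label{subsct:pres}

Consider a finite set of generators labelled in $L$, and relations between words of equal label, the label of a word being the meet of the labels of its letters. The $L$-band so presented is the quotient of the free left regular band with zero and unit by the given relations and by all relations $xy=x$ with $\sigma x\leq\sigma y$. The non-zero elements of this free band are the words without repeated letters. Thus \emph{a finitely presented $L$-band is finite, and its multiplication table can be computed}, provided that meets of labels can be compared effectively.

For an $L$-band $B$ and $w\in L$, let $\equiv_w$ be the least congruence on $B$ such that $xy\equiv_wx$ whenever $\sigma x\wedge w\leq\sigma y$. The quotient $B_w$, labelled by $\sigma(-)\wedge w$, is a $[0,w]$-band which we call the \emph{localisation} of $B$ at $w$. The congruence $\equiv_w$ grows as $w$ decreases, and $b\equiv_w1$ whenever $w\leq\sigma b$.

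\begin{lma}\label{lma:loc}Let $z\equiv_wz'$ in an $L$-band $B$.
\begin{itemize}
\item[(i)]If $f:B\to B'$ is a map of $L$-bands and $e\in B'$ satisfies $\sigma e\leq w$, then $ef(z)=ef(z')$.
\item[(ii)]If $b\in B$ and $v\in L$ satisfy $\sigma b\wedge v\leq w$, then $bz\equiv_vbz'$.
\end{itemize}\end{lma}

\begin{proof}The maps $B\to B':z\mapsto ef(z)$ and $B\to B_v:z\mapsto bz$ are semigroup homomorphisms. Both identify $xy$ with $x$ whenever $\sigma x\wedge w\leq\sigma y$.\end{proof}

\subsection{Attaching a cell to a band}

Let $B$ be a finite $L$-band, let $c\leq a$ in $B$, and let $\sigma c\leq v\leq\sigma a$. We denote by $B[p]$ the $L$-band presented by the multiplication table of $B$ and one further generator $p$ of label $v$, subject to $c\leq p\leq a$. We say that $B[p]$ is obtained by \emph{attaching a cell}. The cell is \emph{proper} if $\sigma c<v<\sigma a$. Otherwise $p$ equals $c$ or $a$, and $B[p]=B$.

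For $b\in B$ we put $v_b=\sigma b\wedge v$, and write $\bar z$ for the class of $z$ in $B_{v_b}$. We call $b$ \emph{active} if $\sigma b\leq\sigma a$ and $\sigma b\not\leq v$.

\begin{prp}\label{prp:normal}For a proper cell the following properties hold:
\begin{itemize}
\item[(i)]The map $B\to B[p]$ is injective.
\item[(ii)]For active $b$, the map $\iota_b:B_{v_b}\to B[p]:\bar z\mapsto bpz$ is an order isomorphism onto $[0,bp]$, and $\iota_b(\bar z)\in B$ if and only if $\bar z\leq\bar c$.
\item[(iii)]Each $x\in B[p]\setminus B$ lies in the image of $\iota_b$ for exactly one active $b$. An element above $x$ either lies in this image, or is an element of $B$ above $b$.
\end{itemize}\end{prp}

\begin{proof}We construct $B[p]$ explicitly. Let $M$ be the disjoint union of $B$ and the set of symbols $\la b,z\ra$ with $b,z\in B$. The rules
\[
e\la b,z\ra=\la eb,z\ra,\qquad\la b,z\ra e=\la b,ze\ra,\qquad\la b,z\ra\la b',z'\ra=\la b,zb'z'\ra\qquad(e\in B)
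\]
make $M$ a monoid. It is generated by $B$ and $p=\la1,1\ra$, since $\la b,z\ra=bpz$. Let $\sim$ be the equivalence relation on $M$ generated by
\begin{align}
\la b,z\ra&\sim\la ba,z'\ra&&\text{if }z\equiv_{v_b}z',\tag{a}\\
\la b,z\ra&\sim baz&&\text{if }\sigma(ba)\leq v,\tag{b}\\
\la b,z\ra&\sim bcz&&\text{if }cz\equiv_{v_b}z.\tag{c}
\end{align}

\emph{The classes of $\sim$.} Put $\nu(e)=e$ for $e\in B$. Put $\nu\la b,z\ra=baz$ under the condition of (b), $\nu\la b,z\ra=bcz$ under the condition of (c), and $\nu\la b,z\ra=(ba,\bar z)$ if neither holds. In the last case $ba$ is active. If both conditions hold, then $\sigma(ba)=v_b$ and Lemma~\ref{lma:loc}i gives $baz=bacz=bcz$, so $\nu$ is well defined. We have $v_{ba}=v_b$, and by Lemma~\ref{lma:loc}i the value $\nu\la b,z\ra$ depends only on $ba$ and $\bar z$. Hence $\nu$ is constant on classes. Elements with the same value under $\nu$ are equivalent by (a)--(c). So the classes of $\sim$ are the fibres of $\nu$.

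\emph{The relation $\sim$ is a congruence.} Multiplying a pair of type (a), (b) or (c) on either side by an element of $B$ gives a pair of the same type. Right multiplication by $p$ fixes each $\la b,z\ra$. The right hand sides of (b) and (c) have label at most $v$, and
\begin{equation}\label{eq:ep}
ep=\la e,1\ra\sim ea=e\qquad\text{for $e\in B$ with }\sigma e\leq v.
\end{equation}
Hence $\sim$ is stable under right multiplication by $p$. Left multiplication by $p$ turns the left hand sides into $\la1,bz\ra$, and the right hand sides into $\la1,y\ra$ with $y=baz'$, $baz$, $bcz$ respectively. In each case $bz\equiv_vy$, by Lemma~\ref{lma:loc}ii and $a\equiv_v1$. Thus $\la1,bz\ra\sim\la a,y\ra\sim\la1,y\ra$ by (a).

\emph{The quotient $M/\!\sim$ is $B[p]$.} The formula $\sigma\la b,z\ra=v_b\wedge\sigma z$ extends $\sigma$ to a homomorphism on $M$ which respects (a)--(c). The element $0$ is a zero of the quotient by (c). We claim that $\sigma x\leq\sigma y$ implies $xy\sim x$. It suffices to take $y\in B$ or $y=p$. For $x\in B$ the claim holds in $B$, resp. by \eqref{eq:ep}. For $x=\la b,z\ra$ we have $xp=x$, and $zy\equiv_{v_b}z$ if $y\in B$, so that (a) applies. Hence $M/\!\sim$ is an $L$-band. It satisfies $ap=p$ by (a) and $pc=c$ by (c).

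Let $f:B\to B'$ be a map of $L$-bands, and let $p'\in[f(c),f(a)]$ have label $v$. By left regularity, $\la b,z\ra\mapsto f(b)p'f(z)$ extends $f$ to a homomorphism $M\to B'$. It respects (a) and (c) by Lemma~\ref{lma:loc}i with $e=f(b)p'$, and it respects (b) because there $f(b)p'=f(ba)p'=f(ba)$. This is the universal property of $B[p]$.

\emph{The three assertions.} Assertion (i) holds since $\nu$ is the identity on $B$.

The map $\iota_b$ is a semigroup homomorphism with image $bpB=bpB[p]=[0,bp]$. For active $b$ we have $ba=b$, so $\nu\la b,z\ra$ equals $bcz$ if $\bar z\leq\bar c$, and $(b,\bar z)$ otherwise. In both cases this value determines $\bar z$, in the first one because $bcz\equiv_{v_b}z$. Thus $\iota_b$ is an injective homomorphism of bands and hence an order embedding. This proves (ii) and the first sentence of (iii).

Finally, let $\nu(x)=(b,\bar z)$ and $yx=x$. If $y\in B$ then $\nu\la yb,z\ra=(b,\bar z)$, whence $yb=yba=b$. If $y=\iota_{b'}(\bar z')$ with $b'$ active, then $\nu\la b',z'bz\ra=(b,\bar z)$, whence $b'=b$.\end{proof}

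An $L$-band is called \emph{cellular} if it is obtained from the initial $L$-band $\{0,1\}\subseteq L$ by attaching finitely many cells, proper or not.

\begin{thm}\label{thm:cellular}Let $B$ be a cellular $L$-band.
\begin{itemize}
\item[(i)]The natural order makes $B$ a dismantlable lattice.
\item[(ii)]For a proper cell $c<p<a$, the subposet $B\cup\{p\}$ of $B[p]$ arises from $B$ by inserting $p$ between $c$ and $a$, and $B\cup\{p\}\cel B[p]$.
\end{itemize}\end{thm}

\begin{proof}Observe first that $B[p]_w\cong B_w[p]$, where the cell on the right has label $v\wedge w$ and lies between the classes of $c$ and $a$. Indeed, both monoids are presented by the table of $B$, the relations $ap=p$ and $pc=c$, and the relations $xy=x$ for all words $x,y$ with $\sigma x\wedge w\leq\sigma y$. So if $B$ is built with $n$ cells, then so is each of its localisations.

We use induction on $n$, simultaneously for all $L$. Assertion (i) is trivial for $n=0$, and (i) and (ii) for $n$ imply (i) for $n+1$. It remains to deduce (ii) for $n$ from (i) for $n$.

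For active $b$ let $Z_b=[0,bp]\setminus B$. By Proposition~\ref{prp:normal} the non-empty $Z_b$ partition $B[p]\setminus B$. We add them to $B$ one after the other, beginning with $Z_a$, which contains $ap=p$. Let $P$ be the poset reached before a non-empty $Z_b$ is added. Then $bp\in Z_b$. The elements of $P$ below $bp$ are those below $\iota_b(\bar c)=bc$, and the elements of $P$ above $bp$ are those above $b$. So $bp$ is inserted into $P$ between $bc$ and $b$.

By the induction hypothesis $B_{v_b}$ is dismantlable, so $[0,\bar c]\cup\{1\}\cel B_{v_b}$ by Lemma~\ref{lma:cell}iv. Applying $\iota_b$, we can build $[0,bp]$ from $[0,bc]\cup\{bp\}$ by insertions. By Proposition~\ref{prp:normal}iii, an element of $P$ outside $[0,bp]$ which is comparable with an element of $Z_b$ lies above $bp$. Hence the same insertions build $P\cup Z_b$ from $P\cup\{bp\}$. The very first element inserted in this process is $p$, between $c$ and $a$.\end{proof}

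Let $Q$ be a finite $L$-poset containing an $L$-band $B$ as a labelled subposet. We write $B\la Q\ra$ for the $L$-band generated by the elements of $Q$, subject to the multiplication table of $B$ and to $yx=x$ for $x\leq y$ in $Q$.

\begin{cor}\label{cor:step}If $B$ is cellular and $B\cel Q$, then $B\la Q\ra$ is cellular, the map $Q\to B\la Q\ra$ is an order embedding, and $Q\cel B\la Q\ra$.\end{cor}

\begin{proof}There is nothing to prove if $Q=B$. Let $Q=Q'\cup\{p\}$, where $B\cel Q'$ and $p$ is inserted between $c,a\in Q'$. By induction $B'=B\la Q'\ra$ is cellular and $Q'\cel B'$. The order of $Q$ is generated by that of $Q'$ and $c<p<a$. Hence $B\la Q\ra=B'[p]$, and this cell is proper since $Q$ is an $L$-poset. Lemma~\ref{lma:cell}i and Theorem~\ref{thm:cellular}ii give $Q'\cup\{p\}\cel B'\cup\{p\}\cel B'[p]$.\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Free skew lattices}\label{sct:free}
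%%%%%%%%%%%%%%%%%%%%

Corollary~\ref{cor:step} turns one cellular extension into another. Since cellular extensions are self-dual, the corollary can be applied to product and sum in turn.

\subsection{The alternating completion}

Let $L$ be a bounded lattice and $X$ a finite set labelled in $L\setminus\{0,1\}$. We regard an $L^\op$-band as an $L$-poset by reversing its natural order. Let $P_0=\{0,1\}$ be the initial $L^\op$-band, let $P_1$ be the free $L$-band on $X$, and put
\[
P_{n+1}=P_{n-1}\la P_n\ra\qquad(n\geq1).
\]
This completion is taken in $L$-bands if $n+1$ is odd, and in $L^\op$-bands if $n+1$ is even.

\begin{thm}\label{thm:free}The $P_n$ form a chain $P_0\cel P_1\cel P_2\cel\cdots$ of finite dismantlable lattices. Their union $F_L(X)$, with the product of the odd stages and the sum of the even stages, is the free skew lattice over $L$ on the labelled set $X$.\end{thm}

\begin{proof}The band $P_1$ is obtained by attaching one cell between $0$ and $1$ for each $x\in X$. So $P_0$ and $P_1$ are cellular, and $P_0\cel P_1$ by Theorem~\ref{thm:cellular}i. If $P_{n-1}$ is cellular and $P_{n-1}\cel P_n$, then Corollary~\ref{cor:step}, for $L$ or for $L^\op$, shows that $P_{n+1}$ is cellular and $P_n\cel P_{n+1}$. This proves the first assertion.

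By construction the inclusion $P_{n-1}\subseteq P_{n+1}$ is a map of bands. The union is therefore both an $L$-band and an $L^\op$-band. All inclusions are order embeddings, so the two natural orders are opposite to each other, and $F_L(X)$ is a skew lattice over $L$.

Let $S$ be a skew lattice over $L$. A label preserving map $X\to S$ extends uniquely to a map of $L$-bands $f_1:P_1\to S$, which extends the unique map $f_0:P_0\to S$. Suppose $f_{n-1}$ and $f_n$ are maps of bands of the appropriate kinds, and $f_n$ extends $f_{n-1}$. Since $f_n$ preserves labels and order, it extends uniquely to a map of bands $f_{n+1}:P_{n-1}\la P_n\ra\to S$. The union of the $f_n$ preserves both operations and is the only such extension.\end{proof}

\begin{exm}Let $L$ be the free lattice on $X=\{x,y\}$ with new bounds adjoined. Then $P_1=\{0,xy,yx,x,y,1\}$. The stage $P_2$ has six more elements, namely $x+y$, $y+x$, $xy+y$, $yx+x$, $xy+y+x$ and $yx+x+y$. At every stage the infimum of $x$ and $y$ is $0$, so it differs from both $xy$ and $yx$.\end{exm}

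\subsection{Solution of the word problem}

\begin{thm}\label{thm:main1}Let $\Vv$ be a variety of lattices with decidable equational theory. Then the class of skew lattices $S$ with $S/\Dd\in\Vv$ has a decidable equational theory. In particular, the word problem for free skew lattices is solvable.\end{thm}

\begin{proof}By Section~\ref{subsct:prelim} it suffices to treat the left-handed members of the class. Let $X$ be the set of variables of a given identity. Let $L$ be the free $\Vv$-lattice on $X$ with new bounds adjoined, and label each $x\in X$ by itself. Then $F=F_L(X)\setminus\{0,1\}$ is a left-handed skew lattice with $F/\Dd\in\Vv$, and $F$ is generated by $X$.

Let $S$ be left-handed with $S/\Dd\in\Vv$. A map $X\to S$ induces a map of bounded lattices $L\to\hat S/\Dd$, and hence a label preserving map $X\to L\times_{\hat S/\Dd}\hat S$. By Remark~\ref{rmk:over} and Theorem~\ref{thm:free} the latter extends to $F_L(X)$. Projecting to $\hat S$ and restricting to $F$ gives a homomorphism $F\to S$ extending $X\to S$. Thus $F$ is free on $X$ among the left-handed members of the class.

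The product and the sum of two elements of $P_n$ can be read off from the tables of $P_n$ and $P_{n+1}$. So a term of depth at most $d$ can be evaluated in $P_{d+1}$. The order of $L$ is decidable, and by Section~\ref{subsct:pres} we can compute $P_1,\dots,P_{d+1}$ and the maps between them. Since $P_{d+1}$ embeds into $F_L(X)$, an identity of depth at most $d$ holds if and only if its two sides have the same value in $P_{d+1}$.

The variety of all lattices has a decidable equational theory by \cite{Wh}.\end{proof}

\subsection{Lattice sections}

A \emph{lattice section} of a skew lattice $S$ is a homomorphic section of $S\to S/\Dd$. The next result shows that dismantlability is intrinsic to skew lattices.

\begin{cor}\label{cor:sections}A finite lattice $K$ is dismantlable if and only if every skew lattice with lattice reflection $K$ has a lattice section.\end{cor}

\begin{proof}Let $K$ be dismantlable and $S/\Dd=K$. By the fibre product decomposition and reversal we may assume that $S$ is left-handed. We construct an order preserving section $s$. Choose $s(1)$ in the top class, and put $s(0)=s(1)y$ with $y$ in the bottom class. When $v$ is inserted between $u$ and $w$, put $s(v)=s(u)+s(w)y$ with $y$ in the class $v$. This element lies in the class $v$ and in $[s(u),s(w)]$. An order preserving section is a homomorphism, since $s(u\wedge v)=s(u)s(u\wedge v)\leq s(u)s(v)$ is an inequality within one $\Dd$-class, and dually.

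Conversely, let $L$ be $K$ with new bounds adjoined, and let $X=K$ be labelled by itself. The skew lattice $F_L(X)\setminus\{0,1\}$ has reflection $K$. A lattice section $s$ takes its values in some $P_n$. The infimum of $s(u)$ and $s(v)$ in $P_n$ lies above $s(u\wedge v)$ and has label at most $u\wedge v$, so it equals $s(u\wedge v)$. The same holds for suprema. Thus $s(K)\cong K$ is a sublattice of $P_n$. By Lemma~\ref{lma:cell}iv we have $\{0,s(0),s(1),1\}\cel P_n$, and by Lemma~\ref{lma:cell}ii the lattice $s(K)$ is dismantlable.\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Free distributive skew lattices}\label{sct:dist}
%%%%%%%%%%%%%%%%%%%%

A skew lattice with distributive lattice reflection need not be distributive, cf. \cite{KLP}, so Theorem~\ref{thm:main1} does not cover distributive skew lattices. We treat them through their intervals. Berger-Gehrke \cite[Section 4]{BG} show, in the normal symmetric case, that the skew join allows sections to be restricted to differences of compact open sets. Restrictions of this kind exist for all distributive skew lattices, and they permit an induction on subspaces.

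\subsection{Interval presheaves}

Let $\Xx$ be a finite spectral space, i.e. a finite $T_0$-space. In this section the letters $A,B,C$ denote \emph{locally closed} subsets of $\Xx$, i.e. differences of open subsets, and $\Omega(A)$ is the lattice of open subsets of the subspace $A$. The \emph{support} of an interval $[c,a]$ of an $\Omega(A)$-poset is the locally closed set $\sigma a\setminus\sigma c$.

\begin{dfn}An \emph{interval presheaf} $S$ on $\Xx$ consists of an $\Omega(A)$-poset $S(A)$ for each $A$, and functorial order preserving restriction maps $S(A)\to S(B):x\mapsto x|_B$ for $B\subseteq A$, such that
\begin{itemize}
\item[(i)]$\sigma(x|_B)=\sigma x\cap B$;
\item[(ii)]for each interval $[c,a]$ of $S(A)$ with support $B$, restriction is an order isomorphism $[c,a]\cong S(B)$.
\end{itemize}
A map of interval presheaves is a family of maps of labelled posets commuting with restrictions.\end{dfn}

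In the situation of (ii) we write $y^{c,a}$ for the element of $[c,a]$ which restricts to $y\in S(B)$. Its label is $\sigma c\cup\sigma y$, and for $C\subseteq A$ we have
\begin{equation}\label{eq:lift}
y^{c,a}|_C=(y|_{B\cap C})^{c|_C,\,a|_C}.
\end{equation}

\begin{prp}\label{prp:interval}Interval presheaves and distributive skew lattices are related as follows:
\begin{itemize}
\item[(i)]For an interval presheaf $S$, each $S(A)$ is a distributive skew lattice over $\Omega(A)$. Restriction maps and maps of interval presheaves are homomorphisms.
\item[(ii)]Each distributive skew lattice over $\Omega(\Xx)$ with surjective labelling is of the form $S(\Xx)$ for an interval presheaf $S$.
\end{itemize}\end{prp}

\begin{proof}(i) For $a,c,x\in S(A)$ put
\begin{equation}\label{eq:ops}
ax=(x|_{\sigma a})^{0,a},\qquad c+x=(x|_{A\setminus\sigma c})^{c,1}.
\end{equation}
Then $ax\leq a$ and $\sigma(ax)=\sigma a\cap\sigma x$, so $\sigma a\subseteq\sigma x$ implies $ax=a$. The map $x\mapsto ax$ preserves order, and $ax=x$ if and only if $x\leq a$. The elements $(ab)x$ and $a(bx)$ both lie below $ab$ and both agree with $x$ on $\sigma a\cap\sigma b$. Hence they are equal. Thus $S(A)$ is an $\Omega(A)$-band with the given order. By duality it is a skew lattice over $\Omega(A)$.

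Restriction maps are homomorphisms by \eqref{eq:lift}, and maps of interval presheaves by \eqref{eq:ops}. Left multiplication by $a$ is the restriction $S(A)\to S(\sigma a)$ followed by the inverse of the bijective homomorphism from the subalgebra $[0,a]$ to $S(\sigma a)$. So it preserves sums. The other distributive law is dual.

(ii) Let $S$ be the given skew lattice. Let $S(A)$ be its quotient by the least congruence for both operations which identifies $x$ with $1$ if $\sigma x\supseteq A$, and with $0$ if $\sigma x\cap A=\emptyset$. We label it by $\sigma(-)\cap A$ and take the quotient maps as restrictions. Note that $S(\Xx)=S$.

Let $[c,a]$ be an interval of $S$ with support $A$. By distributivity, $r(x)=c+ax$ is a homomorphic retraction of $S$ onto $[c,a]$. Comparing labels, we get $r(x)=a=r(1)$ if $\sigma x\supseteq A$, and $r(x)=c=r(0)$ if $\sigma x\cap A=\emptyset$. On the other hand, $x$ and $r(x)$ have the same image in $S(A)$. Therefore $[c,a]\to S(A)$ is an isomorphism.

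Every $A$ occurs as a support. Indeed, write $A=W\setminus U$ with $U\subseteq W$ open, choose $a$ of label $W$ and $y$ of label $U$, and put $c=ay$. Hence $S(A)$ is a distributive skew lattice over $\Omega(A)$ with surjective labelling. Applying the previous paragraph to $S(A)$ shows that we have an interval presheaf. The operations \eqref{eq:ops} are the given ones, since $ax\leq a$ and $(ax)|_{\sigma a}=x|_{\sigma a}$, and dually.\end{proof}

\subsection{Construction of the free interval presheaf}\label{subsct:constr}

Fix a finite family $(U_x)_{x\in X}$ of open subsets of $\Xx$. We construct an interval presheaf $F$, together with elements $x_A\in F(A)$ of label $U_x\cap A$ which are compatible with restriction. Each $F(A)$ will be the union of a chain of finite $\Omega(A)$-posets
\[
\{0,1\}\cel F_0(A)\cel F_1(A)\cel\cdots.
\]

Such a union is a locally finite lattice. Its finite sublattices containing $0$ and $1$ are dismantlable by Lemma~\ref{lma:cell}ii. For a finite subset $P$ of a locally finite bounded lattice $Z$, we write $P\cel Z$ if $P\cel D$ for every finite sublattice $D$ of $Z$ containing $P\cup\{0,1\}$. This notion is invariant under order isomorphisms. By Lemma~\ref{lma:cell}ii, $P\cel F(A)$ holds if and only if $P\cel F_n(A)$ for some $n$. Passing to finite sublattices, we see that Lemma~\ref{lma:cell}ii for intervals $D'$, as well as Lemma~\ref{lma:cell}iii and iv, remain true with $F(A)$ in place of $D$.

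We proceed by induction on $A$. Assume that the $F(B)$ for $B\subsetneq A$ have been constructed and satisfy the axioms of an interval presheaf. An interval of an $\Omega(A)$-poset is \emph{proper} if it differs from $[0,1]$, or equivalently if its support differs from $A$.

\begin{dfn}An \emph{approximation} is a finite dismantlable $\Omega(A)$-poset $Q$ with order preserving restriction maps $Q\to F(B)$ for all $B\subsetneq A$, such that
\begin{itemize}
\item[(i)]$\sigma(z|_B)=\sigma z\cap B$, and $(z|_B)|_C=z|_C$ for $C\subseteq B$;
\item[(ii)]on each proper interval $[c,a]$ of $Q$, restriction to the support $B$ is an order embedding, and its image satisfies $[c,a]|_B\cel F(B)$.
\end{itemize}\end{dfn}

\begin{lma}\label{lma:extend}Let $[c,a]$ be a proper interval of an approximation $Q$, with support $B$. Let $y\in F(B)$ lie outside $[c,a]|_B$ and satisfy $[c,a]|_B\cel[c,a]|_B\cup\{y\}\cel F(B)$. Then $Q$ extends to an approximation $Q\cup\{q\}$, where $q$ is inserted between two elements of $[c,a]$ and $q|_B=y$.\end{lma}

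\begin{proof}Let $y$ be inserted between $c'|_B$ and $a'|_B$, where $c\leq c'<a'\leq a$. Let $B'$ be the support of $[c',a']$. Put $y'=y|_{B'}$ and $K=[c',a']|_{B'}$. Applying Lemma~\ref{lma:cell}ii to the interval $[c'|_B,a'|_B]\cong F(B')$ of $F(B)$, we obtain
\begin{equation}\label{eq:K}
K\cup\{y'\}\cel F(B'),\quad\text{where $y'$ is inserted into $K$ between $0$ and $1$.}
\end{equation}
Insert $q$ into $Q$ between $c'$ and $a'$, with label $\sigma c'\cup\sigma y'$. This label lies strictly between $\sigma c'$ and $\sigma a'$. For $C\subsetneq A$ put
\[
q|_C=(y'|_{B'\cap C})^{c'|_C,\,a'|_C}.
\]
The extended restriction maps preserve order and satisfy (i) by \eqref{eq:lift}, and $q|_B=y$. It remains to check (ii) for a proper interval $[c'',a'']$ which contains $q$ and is not a singleton. Let $C$ be its support.

Suppose first that $c'',a''\in Q$. Then $c''\leq c'$ and $a'\leq a''$, so $B'\subseteq C$. Let $J\cel F(C)$ be the image of $Q\cap[c'',a'']$, and let $I$ be the interval $[c'|_C,a'|_C]$ of $F(C)$. The isomorphism $I\cong F(B')$ takes $J\cap I$ to $K$, and $q|_C$ to $y'$. Hence $q|_C\notin J$, and \eqref{eq:K} and Lemma~\ref{lma:cell}iii give $J\cup\{q|_C\}\cel F(C)$. If $z\in J$ is below $q|_C$, then so is the element $z\vee c'|_C$ of $J\cap I$. By \eqref{eq:K} this forces $z\leq c'|_C$. Dually, each $z\in J$ above $q|_C$ is above $a'|_C$. So restriction is an order embedding on $[c'',a'']$.

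Suppose next that $a''=q$. Then $[c'',a'']=[c'',c']\cup\{q\}$, and $c'|_C<q|_C=1$. The interval $[c'',c']$ of $Q$ is proper, and has the same support as the interval $[0,c'|_C]$ of $F(C)$. Hence restriction to $C$ is an order embedding on $[c'',c']$, and $[c'',c']|_C\cel[0,c'|_C]$. We conclude by Lemma~\ref{lma:cell}iv. The case $c''=q$ is dual.\end{proof}

Let $F_0(A)$ consist of the bounds and of an antichain of elements $x_A$, one for each $x\in X$ with $\emptyset\neq U_x\cap A\neq A$. For the remaining $x$ let $x_A$ be the bound with label $U_x\cap A$. With $x_A|_B=x_B$ this is an approximation, because its proper intervals have at most two elements.

Given the approximation $F_n(A)$, we treat in turn each pair $c\leq a$ of elements of $F_n(A)$ other than $(0,1)$. Let $B$ be the support of $[c,a]$. Choose $m\geq n$ such that $F_m(B)$ contains the current image of $[c,a]$, and find a sequence of insertions leading from this image to $F_m(B)$. Repeated use of Lemma~\ref{lma:extend} enlarges the approximation until $[c,a]|_B=F_m(B)$. The approximation reached after all pairs have been treated is $F_{n+1}(A)$.

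In the union $F(A)$, each proper interval with support $B$ restricts isomorphically onto $F(B)$. This completes the induction. Every step is a finite search, so \emph{the posets $F_n(A)$ and their restriction maps can be computed} from $\Xx$, $(U_x)$, $A$ and $n$.

\begin{prp}\label{prp:freeinterval}Each skew lattice $F(A)$ is generated by $0$, $1$ and the $x_A$. For any interval presheaf $S$ and elements $s_x\in S(\Xx)$ of label $U_x$, there is a unique map $f:F\to S$ taking $x_\Xx$ to $s_x$ for all $x\in X$.\end{prp}

\begin{proof}Both assertions are proved by induction on $A$ and, for fixed $A$, along the insertions. The elements of $F_0(A)$ are among the generators. On them we define $f_A$ by preserving the bounds and by $f_A(x_A)=s_x|_A$.

Let $q$ be inserted between $c'$ and $a'$ as in Lemma~\ref{lma:extend}, with support $B'\subsetneq A$ and $q|_{B'}=y'$. Restriction is a homomorphism taking generators to generators. By induction, therefore, $y'=z|_{B'}$ for some $z$ in the subalgebra generated by $0$, $1$ and the $x_A$. The element $c'+a'z$ lies in $[c',a']$ and restricts to $y'$, so it equals $q$. This proves generation, and hence uniqueness of $f$.

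For existence, put $f_A(q)=f_{B'}(y')^{f_A(c'),\,f_A(a')}$. The extended map preserves labels and order. For $C\subsetneq A$, both $f_A(q)|_C$ and $f_C(q|_C)$ lie in $[f_C(c'|_C),f_C(a'|_C)]$. On the support $B'\cap C$ of this interval both restrict to $f_{B'\cap C}(y'|_{B'\cap C})$. Hence they are equal.\end{proof}

\begin{thm}\label{thm:main2}The equational theory of distributive skew lattices is decidable.\end{thm}

\begin{proof}Again it suffices to treat the left-handed case. For a finite set $X$ let $\Xx=\{0,1\}^X$ be the power of the Sierpinski space, and let $U_x$ be the open set on which the coordinate $x$ equals $1$. Then $\Omega(\Xx)$ is the free bounded distributive lattice on the $U_x$. By Proposition~\ref{prp:interval}i, $F(\Xx)$ is a left-handed distributive skew lattice.

Let $S$ be a left-handed distributive skew lattice. Its lattice reflection is distributive, so a map $X\to S$ induces a map of bounded lattices $\Omega(\Xx)\to\hat S/\Dd$. Proposition~\ref{prp:interval}ii applies to $\Omega(\Xx)\times_{\hat S/\Dd}\hat S$. Proposition~\ref{prp:freeinterval} then yields a homomorphism $F(\Xx)\to\hat S$ taking each $x_\Xx$ to the image of $x$.

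Consequently, an identity in the variables $X$ holds in all left-handed distributive skew lattices if and only if it holds for the elements $x_\Xx$ of $F(\Xx)$. This can be tested, since the operations \eqref{eq:ops} are computed by searching the posets $F_n(\Xx)$ for an element with a prescribed bound and a prescribed restriction.\end{proof}

\begin{rmk}We claim no elementary bound for the running time of either algorithm. Our method also leaves open the equational theories of symmetric and of cancellative skew lattices. Such skew lattices have lattice sections whenever their reflection is countable, cf. \cite{LeBook}, so their natural orders need not be built by insertions.\end{rmk}

%%%%%%%%%%%%%%%%%%%%
\section{Finitely presented skew lattices}\label{sct:fp}
%%%%%%%%%%%%%%%%%%%%

We now show that finitely many relations can make a product of two free groups act on certain four-element configurations in a skew lattice. Unsolvability then follows from Mihailova's theorem \cite{Mih}: \emph{if $\Phi$ is a free group of rank two, then $\Phi\times\Phi$ has a finitely generated subgroup with undecidable membership problem.}

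\subsection{A skew chain of cosets}

A \emph{skew chain} is a skew lattice whose lattice reflection is a chain. Consider the right-angled Artin group
\[
G=\la t_1,t_2,t_3,t_4\mid t_it_k=t_kt_i\text{ for }|i-k|\geq2\ra.
\]
For $1\leq k\leq4$, let $\lambda_k$ (resp. $\rho_k$) be the endomorphism of $G$ which fixes the $t_i$ with $i<k$ (resp. $i>k$) and kills the other generators. The subgroup $H_k$ generated by the $t_i$ with $i\neq k$ is the direct product of $\lambda_k(G)$ and $\rho_k(G)$. On the disjoint union $\CC$ of the four sets $G/H_k$ we define
\[
(gH_k)(hH_l)=g\lambda_k(g^{-1}h)H_{k\wedge l},\qquad gH_k+hH_l=g\rho_k(g^{-1}h)H_{k\vee l}.
\]

\begin{lma}The algebra $\CC$ is a left-handed distributive skew chain with $\Dd$-classes $G/H_k$. The group $G$ acts on it by automorphisms, and $gH_k\leq gH_l$ for $k\leq l$.\end{lma}

\begin{proof}Replacing $g$ by $gg'g''$ with $g'\in\lambda_k(G)$ and $g''\in\rho_k(G)$ multiplies $g\lambda_k(g^{-1}h)$ on the right by $g''\in H_{k\wedge l}$. Moreover $\lambda_k(H_l)\subseteq H_{k\wedge l}$. So the product is well defined. The symmetry $t_i\mapsto t_{5-i}$ exchanges product and sum, and left translations preserve both.

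It is thus enough to check one identity of each dual pair, for $x=H_k$, $y=gH_l$ and $z=hH_n$. Both $(xy)z$ and $x(yz)$ are represented by $\lambda_k(g)\,\lambda_k\lambda_l(g^{-1}h)$. Since $\rho_{k\wedge l}\lambda_k=\lambda_k\rho_l$, both $x(y+z)$ and $xy+xz$ are represented by $\lambda_k(g)\,\lambda_k\rho_l(g^{-1}h)$. If $k\leq l$ then $xy=x$. This gives idempotence, left regularity and $x(y+x)=x$, and identifies the $\Dd$-classes. Finally $xy+x=\lambda_k(g)\,\rho_{k\wedge l}\lambda_k(g^{-1})H_k=x$. The last assertion is immediate from the definition.\end{proof}

\begin{thm}\label{thm:main3}Every variety $\Ww$ of skew lattices containing $\CC$ has a finitely presented algebra with unsolvable word problem, whose lattice reflection is a product of two four-element chains. In particular, the quasi-equational theory of $\Ww$ is undecidable.\end{thm}

Skew chains are symmetric and cancellative, cf. \cite{CKLS}. So the theorem applies to the variety of all skew lattices, to the varieties of distributive, symmetric and cancellative skew lattices, and to their intersections. Its proof takes up the rest of the section.

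Put $\alpha=t_2t_1t_2^{-1}$ and $\beta=t_3t_4t_3^{-1}$. A non-empty reduced word in $\alpha,\beta$ expands to an alternating product of factors $t_2t_1^rt_2^{-1}$ and $t_3t_4^st_3^{-1}$ with non-zero exponents. Consecutive syllables of this product involve distinct non-commuting generators. By the normal form theorem for graph products \cite{Green}, such a product is non-trivial. Thus $\la\alpha,\beta\ra$ is free of rank two, and so is the subgroup $\Phi$ generated by the two non-commuting elements
\[
n_s=\alpha\beta^s\alpha^{-1}\beta^{-s}\qquad(s=1,2).
\]
Since $\lambda_4(\beta)=1=\rho_1(\alpha)$, all $\lambda_k$ and $\rho_k$ are trivial on $\Phi$. As $h=\lambda_k(h)\rho_k(h)$ for $h\in H_k$, it follows that $\Phi\cap H_k=1$.

The lattice reflection of $\CC^2=\CC\times\CC$ is $\Lambda=\{1,2,3,4\}^2$. We write the elements of $\CC^2$ as $gH_z$, with $g\in G^2$, $z=(k,l)\in\Lambda$ and $H_z=H_k\times H_l$.

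\begin{lma}\label{lma:orbits}For any subgroup $M$ of $\Phi^2$, the $M$-orbits form a congruence on $\CC^2$. For $h\in\Phi^2$, the elements $hH_z$ and $H_z$ are congruent if and only if $h\in M$.\end{lma}

\begin{proof}Since the $\lambda_k$ and $\rho_k$ kill $\Phi$, we have $(nx)(n'y)=n(xy)$ and $nx+n'y=n(x+y)$ for $n,n'\in M$. The second assertion follows from $\Phi^2\cap H_z=1$.\end{proof}

\subsection{Squares and moves}

Let $E$ be a left-handed skew lattice with $E/\Dd=\Lambda$. We call the $\Dd$-class of an element its label, and single out the labels
\[
m=(2,2),\qquad u=(3,2),\qquad v=(2,3),\qquad j=(3,3).
\]
Write $x\equiv_jy$ if $ex=ey$ for one element $e$ of label $j$. This equation then holds for all $e$ of label at most $j$. Dually, write $x\equiv^my$ if $e+x=e+y$ for one, hence for every, $e$ of label $m$. A \emph{square} is a family $q=(q_m,q_u,q_v,q_j)$ of elements with the indicated labels such that $q_m\leq q_u\leq q_j$ and $q_m\leq q_v\leq q_j$. Two squares $q,q'$ are \emph{parallel} if $q_z\equiv_jq'_z$ and $q_z\equiv^mq'_z$ for all four $z$.

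\begin{lma}\label{lma:rigid}Parallel squares with a common vertex are equal.\end{lma}

\begin{proof}If $q_z=q'_z$ then $q_m=q_zq_m=q_zq'_m=q'_m$. Hence $q_y=q_m+q_y=q_m+q'_y=q'_y$ for all four labels $y$.\end{proof}

A \emph{colour} is a quadruple $\gamma=(r,s,r',s')$ with $r,r'\in\{0,1\}$ and $s,s'\in\{0,1,2\}$. An element $g\in\la\alpha,\beta\ra^2$ has colour $\gamma$ if the exponent sums of $\alpha,\beta$ are $r,s$ in its first component and $r',s'$ in its second. It defines a square $[g]=(gH_z)_z$ in $\CC^2$. As $\lambda_3$ fixes $\alpha$ and kills $\beta$, while $\rho_2$ does the opposite, we have
\[
H_j\,(gH_z)=(\alpha^r,\alpha^{r'})H_z,\qquad H_m+gH_z=(\beta^s,\beta^{s'})H_z\qquad(z=m,u,v,j).
\]
Therefore $[g]$ is parallel to the \emph{model square} $Q^\gamma=[(\alpha^r\beta^s,\alpha^{r'}\beta^{s'})]$.

Let the colour $\delta$ be obtained from $\gamma$ by adding an integer $d\neq0$ to one entry. The \emph{move} $\gamma\to\delta$ replaces a square $q$ by the square in the second column below, where the operation is performed vertex by vertex.
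\[
\begin{array}{c|c|c|c}
\text{entry}&\text{new square}&\text{effect on $[g]$, for $g$ of colour $\gamma$}&\text{fixed vertices}\\\hline
r&q_j\,Q^\delta&[g(\alpha^d,1)]&j,\ u\\
s&q_m+Q^\delta&[g(\beta^d,1)]&m,\ v\\
r'&q_j\,Q^\delta&[g(1,\alpha^d)]&j,\ v\\
s'&q_m+Q^\delta&[g(1,\beta^d)]&m,\ u
\end{array}
\]
The third column follows from the definition of $\CC$. The fourth lists vertices of $[g]$ which the move does not change, because $\alpha\in H_3$ and $\beta\in H_2$.

Let $R^{\gamma\delta}$ be the result of applying the move to $Q^\gamma$ in $\CC^2$. It is parallel to $Q^\delta$. In $\CC$ we have the zigzags
\[
H_3\leq H_4\geq t_3H_3\leq\beta^dH_4\geq\beta^dH_3,\qquad H_2\geq H_1\leq t_2H_2\geq\alpha^dH_1\leq\alpha^dH_2.
\]
Indeed $t_3H_4=H_4$, $t_3H_3=t_3t_4^dH_3$ and $t_3t_4^dH_4=\beta^dH_4$, and the second zigzag is symmetric to the first. For a move in the entry $s$, we translate the first zigzag and keep the second component constant. This joins $Q^\gamma_u$ to $R^{\gamma\delta}_u$ by a zigzag in $\CC^2$ with labels $u$ and $(4,2)$. In the same way, for the entries $s'$, $r$, $r'$, the vertices of $Q^\gamma$ and $R^{\gamma\delta}$ with label $v$, $v$, $u$ are joined by zigzags whose other label is $(2,4)$, $(1,3)$, $(3,1)$ respectively.

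Let $\Sigma_0\subset\CC^2$ consist of the sixteen elements $H_z$, the vertices of all $Q^\gamma$ and $R^{\gamma\delta}$, and the elements of these zigzags. Let $\Sigma$ consist of all products and sums of two elements of $\Sigma_0$. This is a finite set containing $\Sigma_0$. The \emph{table} of $\Sigma$ is the set of all equations $xy=z$ and $x+y=z$ with $x,y,z\in\Sigma$ which hold in $\CC^2$.

\begin{prp}\label{prp:moves}Let $E$ be a left-handed skew lattice with $E/\Dd=\Lambda$, and let $\Sigma\to E$ be a label preserving map respecting the table. If a square $q$ of $E$ is parallel to the image of $Q^\gamma$, then the move $\gamma\to\delta$ takes $q$ to a square parallel to the image of $Q^\delta$, and fixes the two vertices listed above.\end{prp}

\begin{proof}We denote elements of $\Sigma$ and their images by the same symbols. Any relation $\leq$, $\equiv_j$ or $\equiv^m$ which holds in $\CC^2$ between elements of $\Sigma_0$ is recorded in the table, so it holds in $E$.

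We treat the entry $s$. The other cases follow by duality and by exchanging the two factors. Put $R=R^{\gamma\delta}$ and let $q'$ be the new square. By parallelism,
\[
q=q_m+q=q_m+Q^\gamma,\qquad q'=q_m+Q^\delta=q_m+R.
\]
Hence $q'_z\equiv^mR_z$ for all $z$. For $z=m,v$ we have $R_z=Q^\gamma_z$, so that $q'_z=q_z\equiv_jR_z$. Any two elements of label $j$ are $\equiv_j$-related. It remains to show $q'_u\equiv_jR_u$.

If $y\leq y'$ have labels $u$ and $(4,2)$, and $e$ has label $j$, then $ey\leq ey'$ both have label $u$. Hence $y\equiv_jy'$. The zigzag therefore gives $Q^\gamma_u\equiv_jR_u$. The map $y\mapsto q_m+y$ preserves order and preserves the labels of the zigzag. It thus produces a zigzag from $q_u$ to $q'_u$, which gives $q_u\equiv_jq'_u$. Altogether $q'_u\equiv_jq_u\equiv_jQ^\gamma_u\equiv_jR_u$. So $q'$ is parallel to $R$, and hence to $Q^\delta$.\end{proof}

To the generator $(n_s,1)$ of $\Phi^2$ we associate the sequence of moves
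\[
(0,0)\to(1,0)\to(1,s)\to(0,s)\to(0,0)
\]
in the first two entries. To $(1,n_s)$ we associate the same sequence in the last two entries, and to the inverse of a generator the reversed sequence. Let $Q^0$ be the model square of colour $(0,0,0,0)$.

\begin{cor}\label{cor:action}In the situation of Proposition~\ref{prp:moves}, these sequences define a right action of $\Phi^2$ on the set of squares of $E$ parallel to $Q^0$.\end{cor}

\begin{proof}A move followed by its reverse gives a square which is parallel to the original one and shares a vertex with it. By Lemma~\ref{lma:rigid} it is the original square. So each of the two free factors acts.

A move in $r$ or $s$ and a move in $r'$ or $s'$ always have a fixed vertex in common. Performing them in either order gives parallel squares sharing that vertex, and these are equal by Lemma~\ref{lma:rigid}. Hence the two actions commute.\end{proof}

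\subsection{Proof of Theorem~\ref{thm:main3}}

Let $w$ be a word in the four generators of $\Phi^2$ and their inverses. Apply the associated moves formally to $Q^0$, and let $\tau_w$ be the resulting term in $\Sigma$ for the vertex of label $m$. The term $\tau_w$ is computable from $w$. If $w$ represents $h\in\Phi^2$, then $\tau_w$ has the value $hH_m$ in $\CC^2$, by the effect of the moves on the squares $[g]$.

Choose words $w_1,\dots,w_n$ generating a subgroup $M$ of $\Phi^2$ with undecidable membership problem. Let $E'$ be the algebra presented in $\Ww$ by the generators $\Sigma$, the table of $\Sigma$, and the relations
\[
\tau_{w_i}=H_m\qquad(1\leq i\leq n).
\]
Here $xy$ and $x+y$ are read as $x\cm y$ and $y\cj x$. Its left-handed reflection $E=E'/\Rr$ has the same presentation among the left-handed members of $\Ww$. By Lemma~\ref{lma:orbits}, the quotient $M\backslash\CC^2$ is such a member and satisfies all the relations. We thus get a homomorphism $E\to M\backslash\CC^2$.

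By the table, each generator of label $z$ is $\Dd$-related to $H_z$, and $z\mapsto H_z$ is a homomorphism $\Lambda\to E$. Hence $\Lambda\to E/\Dd$ is surjective. It is injective because its composite with $E/\Dd\to(M\backslash\CC^2)/\Dd=\Lambda$ is the identity. So $E'/\Dd=E/\Dd=\Lambda$, and Corollary~\ref{cor:action} applies to $E$.

We claim that \emph{$\tau_w=H_m$ holds in $E$ if and only if $w$ represents an element of $M$.} By the added relations and Lemma~\ref{lma:rigid}, each $w_i$ fixes the square $Q^0$ of $E$. Hence all of $M$ fixes it, which proves one implication. Conversely, let $w$ represent $h$ and let $\tau_w=H_m$ in $E$. Then $hH_m$ and $H_m$ have the same image in $M\backslash\CC^2$, and $h\in M$ by Lemma~\ref{lma:orbits}.

So the word problem of $E$ is unsolvable. Two elements $x,y$ of $E'$ become equal in $E$ if and only if $x\cm y=y$ and $y\cm x=x$ in $E'$. Therefore the word problem of $E'$ is unsolvable too. Each of its instances asks whether a quasi-identity holds in $\Ww$.\qed

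\begin{thebibliography}{99}

\bibitem{BMZ}A. Baudisch, A. Martin-Pizarro and M. Ziegler, \emph{Ample hierarchy}, Fund. Math. \textbf{224} (2014), 97--153.

\bibitem{BCGGK}A. Bauer, K. Cvetko-Vah, M. Gehrke, S. J. van Gool and G. Kudryavtseva, \emph{A non-commutative Priestley duality}, Topology Appl. \textbf{160} (2013), 1423--1438.

\bibitem{BG}C. Berger and M. Gehrke, \emph{Stone duality for spectral sheaves and the patch monad}, arXiv:2202.00084.

\bibitem{BeG}N. Bezhanishvili and M. Gehrke, \emph{Finitely generated free Heyting algebras via Birkhoff duality and coalgebra}, Log. Methods Comput. Sci. \textbf{7} (2011), no. 2.

\bibitem{CvG}D. Coumans and S. J. van Gool, \emph{On generalizing free algebras for a functor}, J. Logic Comput. \textbf{23} (2013), 645--672.

\bibitem{CKLS}K. Cvetko-Vah, M. Kinyon, J. Leech and M. Spinks, \emph{Cancellation in skew lattices}, Order \textbf{28} (2011), 9--32.

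\bibitem{DGR}I. Dolinka, R. D. Gray and N. Ru\v{s}kuc, \emph{On regularity and the word problem for free idempotent generated semigroups}, Proc. London Math. Soc. \textbf{114} (2017), 401--432.

\bibitem{Green}E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{GR}J. A. Green and D. Rees, \emph{On semi-groups in which $x^r=x$}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 35--40.

\bibitem{Jo}P. Jordan, \emph{\"Uber nichtkommutative Verb\"ande}, Arch. Math. \textbf{2} (1949), 56--59.

\bibitem{KR}D. Kelly and I. Rival, \emph{Crowns, fences, and dismantlable lattices}, Canad. J. Math. \textbf{26} (1974), 1257--1271.

\bibitem{KiL}M. Kinyon and J. Leech, \emph{Categorical skew lattices}, arXiv:1201.3033.

\bibitem{KLP}M. Kinyon, J. Leech and J. Pita Costa, \emph{Distributivity in skew lattices}, arXiv:1306.5598.

\bibitem{KuL}G. Kudryavtseva and J. Leech, \emph{Free skew Boolean algebras}, arXiv:1510.07539.

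\bibitem{Le1}J. Leech, \emph{Skew lattices in rings}, Algebra Universalis \textbf{26} (1989), 48--72.

\bibitem{Le2}J. Leech, \emph{Normal skew lattices}, Semigroup Forum \textbf{44} (1992), 1--8.

\bibitem{Le3}J. Leech, \emph{The geometric structure of skew lattices}, Trans. Amer. Math. Soc. \textbf{335} (1993), 823--842.

\bibitem{LeBook}J. Leech, \emph{Noncommutative Lattices: Skew Lattices, Skew Boolean Algebras and Beyond}, University of Primorska Press, Koper, 2020.

\bibitem{McK}J. C. C. McKinsey, \emph{The decision problem for some classes of sentences without quantifiers}, J. Symbolic Logic \textbf{8} (1943), 61--76.

\bibitem{Mih}K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem{Tent}K. Tent, \emph{The free pseudospace is $n$-ample, but not $(n+1)$-ample}, J. Symbolic Logic \textbf{79} (2014), 410--428.

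\bibitem{Wh}P. M. Whitman, \emph{Free lattices}, Ann. of Math. \textbf{42} (1941), 325--330.

\end{thebibliography}

\end{document}
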